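\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inter}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Polynomial ergodic averages over the primes]{Jump inequalities and the range of exponents for polynomial ergodic averages over the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

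\begin{document}

\begin{abstract}
We study the averages $\E_{n\in[N]}\Lambda(n)\prod_{j=1}^k f_j(T^{P_j(n)}x)$ for integer polynomials of distinct degrees. We prove $r$-variational estimates over all $N$ for every $r>2$, and the endpoint jump inequality. Earlier estimates were restricted to lacunary sets of scales and did not reach the endpoint. For $k=2$ our estimates hold throughout the interior of the region of exponents where the individual averages are uniformly bounded, while pointwise convergence fails outside the closure of that region. For the iterates $(n,P(n))$ with $P$ quadratic, we show that the interior contains all $1<p_1,p_2<\infty$ with $1/p_1+1/p_2\le 3/2$, so that it extends past this line.
\end{abstract}

\maketitle

\section{Introduction}

We fix $k\ge2$ and polynomials $P_1,\dots,P_k\in\Z[\n]$ of degrees $1\le d_1<\dots<d_k=d$. The basic example is the pair $(\n,\n^2)$. A \emph{measure-preserving system} $X=(X,\nu,T)$ consists of a $\sigma$-finite measure space and an invertible, bimeasurable, measure-preserving map. For a tuple $\f=(f_1,\dots,f_k)$ of functions on $X$ we put
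$$\A_{N;X}(\f)(x)\coloneqq\E_{n\in[N]}\Lambda(n)\prod_{j=1}^kf_j(T^{P_j(n)}x),$$
where $\Lambda$ is the von Mangoldt function. We write $\A_N$ when $X=\Z$ and $Tx=x+1$. Exponents are recorded as points $u=(1/p_1,\dots,1/p_k)\in(0,1)^k$, and we set
$$\frac1p=|u|\coloneqq\sum_j\frac1{p_j},\qquad \|\f\|_u\coloneqq\prod_j\|f_j\|_{L^{p_j}}.$$
Further notation is collected in Section \ref{notation}.

\subsection{Lacunary estimates}

The following theorem is due to Krause, Mousavi, Tao and Ter\"av\"ainen \cite[Theorem 1.3]{KMTT} when $k=2$ and $P_1=\n$, and to Mirek, Wan and Wright \cite[Theorem 1.1]{MWW} in general.

\begin{theorem}[Lacunary ergodic theorem]\label{old}
Let $|u|\le1$ and $f_j\in L^{p_j}(X)$. Then $\A_{N;X}(\f)$ converges almost everywhere. If $r>2$ and $\mathbb D$ is lacunary, then
$$\|(\A_{N;X}(\f))_{N\in\mathbb D}\|_{L^p(X;\V^r)}\lesssim\|\f\|_u,$$
with a constant depending on the lacunarity ratio of $\mathbb D$.
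\end{theorem}

Both papers note that $|u|$ can be taken slightly above $1$ if $r$ is increased. The unweighted variational estimates of \cite{KMT,KMPWW}, on which they build, are also lacunary. For a single function, jump inequalities over all scales are known \cite{MS}. Pointwise convergence over the primes for two linear iterates, which we do not consider, was proved by Fornal and Krause \cite{FK}.

\subsection{All scales, the endpoint, and the range of exponents}

Define the \emph{single-scale region}
$$\RR\coloneqq\Big\{u\in(0,1)^k\colon\sup_N\|\A_N\|_{\ell^{p_1}\times\dots\times\ell^{p_k}\to\ell^p}<\infty\Big\}.$$
It is convex, and its interior contains every $u$ with $|u|\le1$ (Lemma \ref{region}). Let $\NN_\lambda$ denote the number of $\lambda$-jumps of a sequence.

\begin{theorem}[Main theorem]\label{main}
There is an open set $\mathcal U\subset(0,1)^k$, containing every $u$ with $|u|\le1$, such that the following hold for all $u\in\mathcal U$, all measure-preserving systems $X$ and all $f_j\in L^{p_j}(X)$.
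\begin{itemize}
\item[(i)] The averages $\A_{N;X}(\f)$ converge almost everywhere and in $L^p(X)$.
\item[(ii)] For every $r>2$ one has $\|(\A_{N;X}(\f))_{N\in\Z_+}\|_{L^p(X;\V^r)}\lesssim_r\|\f\|_u$.
\item[(iii)] One has $\sup_{\lambda>0}\|\lambda\,\NN_\lambda((\A_{N;X}(\f))_{N\in\Z_+})^{1/2}\|_{L^p(X)}\lesssim\|\f\|_u$.
\end{itemize}
If $k=2$, one can take $\mathcal U=\inter\RR$. Conversely, for any $k$, if $u\notin\overline\RR$ then there are an ergodic probability system and nonnegative $f_j\in L^{p_j}$ with $\limsup_N\A_{N;X}(\f)=\infty$ almost everywhere.
\end{theorem}

Estimate (ii) fails at $r=2$ by \cite[\S6.4]{KMTT}, and (iii) is its endpoint substitute. For $k=2$ the theorem identifies the range of pointwise convergence with $\RR$, up to the boundary. In the quadratic case we can exhibit a large part of $\RR$.

\begin{theorem}[Quadratic case]\label{quad}
Let $k=2$, $P_1=\n$ and $\deg P_2=2$. There is $\kappa>0$ such that $\RR$ contains the interior of the convex hull $\mathcal K$ of
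$$(0,0),\quad(1,0),\quad(1,\tfrac12),\quad(\tfrac34+\kappa,\tfrac34+\kappa),\quad(\tfrac12,1),\quad(0,1).$$
In particular, \textup{(i)--(iii)} hold whenever $1<p_1,p_2<\infty$ and $\frac1{p_1}+\frac1{p_2}\le\frac32$, and also for some $p_1=p_2<\frac43$.
\end{theorem}

One would like to have $\RR=(0,1)^2$ in this case. We have been unable to prove or disprove this, and we do not compute $\kappa$. In higher degree the corresponding statement can fail; see Section \ref{remarks}.

\subsection{Methods of proof}

We use the major arc decomposition of \cite{KMT} and the Weyl inequality of \cite{MWW}. Jumps are measured by a family of norms $W_m$, related to the interpolation description of jumps in \cite{MSZ1}. These norms are submultiplicative and pass inside positive operators.

On the major arcs, we dominate the arithmetic part of the operator by the positive operator $\A_L$ at a single small scale $L$, plus a harmless error. This turns single-scale bounds into bounds over all scales. To gain decay we use an endpoint form of Bourgain's entropy argument \cite{B1} and of the norm interchange in \cite{KMT}. When $k=2$ and both functions oscillate rapidly, we use a bootstrap in the manner of Nagel, Stein and Wainger \cite{NSW}.

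For Theorem \ref{quad}, a second moment estimate gives the range $|u|<3/2$. To pass this line we prove an inverse theorem for the near-extremizers of that estimate. Positivity forces many approximate three-term relations among Farey fractions. Exact relations lead to concentration in a residue class, in the spirit of Bloom and Maynard \cite{BM}. Inexact relations are excluded by an auxiliary function argument in the style of Bombieri and Pila \cite{BP}.

\section{Notation}\label{notation}

\subsection{General notation}

We write $[N]=\Z\cap[1,N]$, $e(\theta)=e^{2\pi i\theta}$ and $\langle x\rangle=(1+x^2)^{1/2}$, and $\E$ denotes an average. A \emph{dyadic} number is an element of $\{1,2,4,\dots\}$. Outside Section \ref{quadsec}, $\|\cdot\|_p$ is the norm of $\ell^p(\Z)$. The spaces $L^p(I)$, for a finite interval $I$, and $L^p(\hat\Z)$ carry the uniform probability measure. The Hardy--Littlewood maximal operator is $\M$.

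Estimates containing $\eps$ hold for every $\eps>0$. Implied constants may depend on the polynomials, the exponents, $\eps$, and a large parameter $C_0$, but never on $m$. The small positive constants $c$ do not depend on $\eps$ or $C_0$. In proving estimates we truncate all sequences to finite index sets.

\subsection{Variational norms}

For a sequence $a=(a_t)$ in a normed space, let
\begin{align*}
\|a\|_{\V^r}&\coloneqq\sup_t\|a_t\|+\sup_n\sup_{t_0<\dots<t_n}\Big(\sum_{i=1}^n\|a_{t_i}-a_{t_{i-1}}\|^r\Big)^{1/r},\\
W_m(a)&\coloneqq\sup_t\|a_t\|+m^{-1/2}\sup_{t_0\le\dots\le t_m}\sum_{i=1}^m\|a_{t_i}-a_{t_{i-1}}\|\qquad(m\in\Z_+).
\end{align*}
We write $W_m(a;Y)$ to indicate the norm $Y$ in use. The count $\NN_\lambda(a)$ is the supremum of all $n$ for which there are $s_1<t_1\le s_2<\dots\le s_n<t_n$ with $|a_{t_i}-a_{s_i}|\ge\lambda$ for all $i$.

For scalar sequences, $W_m(ab)\le W_m(a)W_m(b)$ and $W_m(a)\le\|a\|_{\V^2}$. With $J_N\coloneqq\Z\cap[N,2N)$, we also have
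\begin{equation}\label{blocks}
W_m(a)^2\lesssim\sum_{N\text{ dyadic}}\|a\|_{\V^2(J_N)}^2,\qquad\|a\|_{\V^2}^2\lesssim\|a\|_{\ell^\infty}\|a\|_{\V^1},
\end{equation}
and, writing $|\f|=(|f_1|,\dots,|f_k|)$,
\begin{equation}\label{V1}
\|(\A_M(\f))_M\|_{\V^1(J_N)}\lesssim\A_{2N}(|\f|).
\end{equation}

\subsection{Fourier multipliers}

Let $\hat f(\xi)=\sum_nf(n)e(-n\xi)$. For $\sigma$ supported in $[-\frac12,\frac12]$, put $\T_\sigma f(y)=\int\sigma(\xi)\hat f(\xi)e(y\xi)\,d\xi$, which makes sense for all real $y$. For dyadic $Q$, let $\F_Q\subset\Q/\Z$ be the set of fractions with denominator in $(Q/2,Q]$, and set
$$\T^Q_\sigma f(x)\coloneqq\sum_{\alpha\in\F_Q}e(\alpha x)\,\T_\sigma\big(e(-\alpha\,\cdot)f\big)(x).$$
Fix a smooth even $\eta$ with $1_{[-1/2,1/2]}\le\eta\le1_{[-1,1]}$. Put $\psi_1=\eta$, and $\psi_S=\eta(\cdot/S)-\eta(2\cdot/S)$ for dyadic $S>1$.

\subsection{Quoted results}

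Besides classical facts, we use the following.

\smallskip\noindent(A) \emph{Weyl inequality} \cite[\S\S3--4]{MWW}. Let $|u|\le1$ and $1\le R\le(\log N)^{C_0}$. Suppose that, for some $i$, $\hat f_i$ vanishes within $R/N^{d_i}$ of every fraction with denominator at most $R$. Then $\|\A_N(\f)\|_p\lesssim R^{-c}\|\f\|_u$.

In \cite{MWW} this appears for the range $N/2<n\le N$, as a Weyl inequality for a Cram\'er model together with an arbitrary logarithmic saving for the error of the model. To obtain the form above, split $n$ dyadically, use the level $R^{1/2}$ for $n\ge R^{-1/(2d)}N$, and use H\"older's inequality for smaller $n$. For one polynomial and $p=2$, it is the classical bound of Vinogradov and Hua.

\smallskip\noindent(B) \emph{Improving inequality} \cite[Lemma 5.1]{KMTT}. If $H\in\Z[\n]$ has degree $h\ge1$ and $r<2$ is close enough to $2$, then $\|\E_{n\in[N]}\Lambda(n)f(\cdot+H(n))\|_{r'}\lesssim N^{h/r'-h/r}\|f\|_r$.

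\smallskip\noindent(C) \emph{Sampling} \cite[Corollary 2.1]{MSW}. Let $\sigma$ take values in a finite-dimensional normed space $Y$ and be supported in $[-\frac1{2D},\frac1{2D}]$. The $\ell^q\to\ell^q(Y)$ multiplier norm of $\sum_{a\in\Z}\sigma(\cdot-a/D)$ is at most an absolute constant times the $L^q(\R)\to L^q(\R;Y)$ multiplier norm of $\sigma$.

\smallskip\noindent(D) \emph{Ionescu--Wainger theorem} \cite[Theorem 3.3]{KMPWW}. For $1<q<\infty$ there are $C$ and an even $q_0\ge\max(q,q')$ such that, if $\sigma$ is supported where $|\xi|\le(2Q)^{-C}$, then $\|\T^Q_\sigma\|_{\ell^q\to\ell^q}$ is $O(Q^\eps)$ times the $L^{q_0}(\R)$ multiplier norm of $\sigma$.

Our symbols will be supported where $|\xi|\le\exp(-Q^{1/C_0}/2)$. The support condition can then fail for only boundedly many $Q$, and for these the bound follows from (C) and the triangle inequality.

\smallskip\noindent(E) \emph{Jumps on $\R$.} For $1<q<\infty$, the Fourier multipliers with symbols $\eta(2^n\xi)$, $n\in\Z$, satisfy $\sup_\lambda\|\lambda\NN_\lambda^{1/2}\|_{L^q(\R)}\lesssim\|f\|_{L^q(\R)}$. This is \cite[Theorem 1.1]{JSW} for a compactly supported bump, and the difference is controlled by a Littlewood--Paley square function.

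\smallskip\noindent(F) \emph{Cram\'er model} \cite[(1.7), (3.1), and the proof of Proposition 5.3]{KMTT}. Let $P$ be quadratic. There are weights $0\le\Lambda_w\lesssim\log w$ such that, for $2\le w\le(\log N)^{C_0}$ and $1$-bounded $f,g$ supported in $[-CN^2,CN^2]$,
$$\|\E_{n\in[N]}(\Lambda-\Lambda_w)(n)f(\cdot+n)g(\cdot+P(n))\|_1\lesssim_C w^{-c}N^2.$$

\subsection{Interpolation}

We use the multilinear Riesz--Thorin and Marcinkiewicz theorems, both of which allow $p<1$ \cite[\S7.2]{G}. After linearization they apply to operators with values in a finite-dimensional normed space. We write $\|\mathcal T\|_u$ for the norm of such an operator at the exponent $u$.

\begin{lemma}\label{interp}
Let $\mathcal O\subset(0,1)^k$ be open and convex, and let $\mathcal T_R$ be $k$-linear operators with $\|\mathcal T_R\|_u\lesssim R^\eps$ for all $u\in\mathcal O$. Suppose that $u^*=(\frac1{ks},\dots,\frac1{ks})\in\mathcal O$, and that
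$$\|\mathcal T_R(\f)\|_s\lesssim R^{-c}\max_j|E_j|^{1/s}\qquad\text{whenever }|f_j|\le1_{E_j}.$$
Then $\|\mathcal T_R\|_u\lesssim R^{-c(u)}$ for every $u\in\mathcal O$, with $c(u)>0$.
\end{lemma}

\begin{proof}
Let $\rho=\max_j|E_j|/\min_j|E_j|$. The ratio $\|\mathcal T_R(\f)\|_s/\prod_j|E_j|^{1/(ks)}$ is $O(R^{-c}\rho^{1/s})$. It is also $O(R^\eps\rho^{-\theta})$: perturb $u^*$ by moving a small amount $\theta$ from the coordinate of the largest set to that of the smallest. A geometric mean of these bounds gives a restricted type estimate at $u^*$ with a power saving. Now interpolate with other points of $\mathcal O$.
\end{proof}

\section{High-level proof of the main theorem}

The converse assertion of Theorem \ref{main} is proved in Section \ref{remarks}. The rest follows from the next result.

\begin{theorem}\label{Wm}
There is an open set $\mathcal U$ containing every $u$ with $|u|\le1$, and equal to $\inter\RR$ if $k=2$, such that
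\begin{equation}\label{goal}
\sup_m\|W_m((\A_M(\f))_{M\ge1})\|_p\lesssim\|\f\|_u\qquad(u\in\mathcal U).
\end{equation}
\end{theorem}

\begin{proof}[Deduction of \textup{(i)--(iii)}]
Calder\'on's transference principle gives \eqref{goal} on every system. Along any increasing sequence of times, the $n$th largest increment is at most $(2/n)^{1/2}W_{2n}$. Hence $\|a\|_{\V^r}\lesssim\sum_{l\ge0}2^{l(1/r-1/2)}W_{2^l}(a)$. This gives (ii), and (i) follows by dominated convergence.

For (iii), normalize $\|f_j\|_{L^{p_j}}=1$ and put $t_l=2^{(l-1)/2}\lambda$. If $\NN_\lambda\ge2^l$ then $W_{2^{l+1}}\ge t_l$. It therefore suffices to bound $\sum_{l\ge0}t_l^p\,\nu\{W_{2^{l+1}}\ge t_l\}$.

For each $l$, split $f_j=f_j^++f_j^-$ into the parts where $|f_j|$ is above, respectively at most, $t_{j,l}\coloneqq t_l^{p/p_j}$. Apply \eqref{goal} to each of the $2^k$ resulting terms, with $q_j=p_j\mp\theta$ as the exponent for $f_j^\pm$. Here $\theta>0$ is small enough that these exponents lie in $\mathcal U$. With $1/q=\sum_j1/q_j$, each term contributes at most a constant times
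$$t_l^p\prod_j\big(t_{j,l}^{-q_j}\|f_j^\pm\|_{L^{q_j}}^{q_j}\big)^{q/q_j}\le\sum_jt_{j,l}^{p_j-q_j}\|f_j^\pm\|_{L^{q_j}}^{q_j}.$$
Summing the geometric series in $l$ under the integral sign gives $O(1)$.
\end{proof}

\subsection{Minor arcs}

\begin{lemma}\label{region}
The set $\RR$ is convex, and $\inter\RR$ contains every $u\in(0,1)^k$ with $|u|\le1$.
\end{lemma}

\begin{proof}
Convexity follows from interpolation, and H\"older's inequality shows that $u\in\RR$ if $|u|\le1$. So it suffices to find one point of $\RR$ with $|u|>1$. Let $I$ be an interval of length $N^d$. Substitute $y=x+P_k(n)$, and apply H\"older's inequality and (B) for the degree $d$ polynomials $P_j-P_k$. For some $r<2$ this gives
$$\|\A_N(\f)\|_{L^{r/2}(I)}\le\|\A_N(|\f|)\|_{L^1(I)}\lesssim\|f_k\|_{L^r(CI)}\prod_{j<k}\|f_j\|_{L^{r(k-1)}(CI)},$$
where $CI$ is a bounded dilate of $I$. Summing over a partition of $\Z$ by H\"older's inequality gives a point of $\RR$ with $|u|=2/r$.
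\end{proof}

Until the end of Section \ref{modelsec}, $N$ is dyadic and at least $C_1$, where $C_1$ is large in terms of $C_0$. When $M$ and $N$ occur together, $M\in J_N$. For dyadic $R\le(\log N)^{C_0}$, let
$$\Pi_{j,N,R}\coloneqq\sum_{Q\le R}\T^Q_{\eta(N^{d_j}\cdot/R)}=\sum_{Q,S\le R}\T^Q_{\psi_S(N^{d_j}\cdot)},$$
with $Q,S$ dyadic. By (D), this has norm $O(R^\eps)$ on $\ell^q$ for $1<q<\infty$.

\begin{lemma}[Short variation on minor arcs]\label{minor}
For $u\in\inter\RR$ and each $i$,
$$\|(\A_M(f_1,\dots,(1-\Pi_{i,N,R})f_i,\dots,f_k))_M\|_{\ell^p(\V^2(J_N))}\lesssim R^{-c}\|\f\|_u.$$
When $|u|\le1$, the same holds for any nonempty subfamily of the polynomials.
\end{lemma}

\begin{proof}
By \eqref{V1}, the operator norm is $O(R^\eps)$ on $\RR$. By Lemma \ref{interp}, it suffices to obtain decay when all $p_j=2k$. Let $\mathbf g$ be the tuple inside $\A_M$. Divide $J_N$ into $K\le R$ intervals of comparable length, with left endpoints $M_1,\dots,M_K$. The Cauchy--Schwarz and Brun--Titchmarsh inequalities give
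$$\sup_{M\in J_N}|\A_M(\mathbf g)|\lesssim\sum_{l\le K}|\A_{M_l}(\mathbf g)|+K^{-1/2}\A_{2N}(|g_1|^2,\dots,|g_k|^2)^{1/2}.$$
By (A), this has $\ell^2$ norm $\lesssim R^\eps(KR^{-c}+K^{-1/2})\|\f\|_u$. Take $K\sim R^{c/2}$, and apply \eqref{V1} and the second inequality in \eqref{blocks}. The same proof applies to subfamilies, by Lemma \ref{region}.
\end{proof}

Let $R_N$ be the largest dyadic number not exceeding $(\log N)^{C_0}$. Given $u\in\inter\RR$, choose $C_0$ so large that $\sum_NR_N^{-c\min(p,1)}<\infty$. By Lemma \ref{minor}, \eqref{blocks} and telescoping, we may replace each $f_j$ by $\Pi_{j,N,R_N}f_j$ in \eqref{goal}. The boundedly many omitted scales are harmless because $u\in\RR$.

\subsection{Major arcs}

Fix dyadic $Q_1,S_1,\dots,Q_k,S_k$. Let $R$ be their maximum and let $Q=\max_jQ_j$. Let $N_R$ be the least $N$ with $R_N\ge R$, and put
$$F_{j,N}\coloneqq\T^{Q_j}_{\psi_{S_j}(N^{d_j}\cdot)}f_j,\qquad\mathcal P(\f)\coloneqq W_m\big((\A_M(F_{1,N},\dots,F_{k,N}))_{M\ge N_R}\big).$$
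Each value of $R$ arises from $O(R^\eps)$ choices of the parameters. Hence \eqref{goal} holds at $u\in\inter\RR$ as soon as
\begin{equation}\label{decay}
\|\mathcal P(\f)\|_p\lesssim R^{-c}\|\f\|_u\qquad\text{for every choice of }C_0.
\end{equation}

For $\alpha=(\alpha_1,\dots,\alpha_k)\in\prod_j\F_{Q_j}$, let
$$\mathfrak m(\alpha)\coloneqq\E_{n\in\hat\Z^\times}e\Big(\sum_j\alpha_jP_j(n)\Big),\qquad g_{j,\alpha_j,N}\coloneqq\T_{\psi_{S_j}(N^{d_j}\cdot)}\big(e(-\alpha_j\cdot)f_j\big).$$
Define the model operator
\begin{equation}\label{model}
\mathcal B_M(\f)(x)\coloneqq\sum_\alpha\mathfrak m(\alpha)\,e\Big(x\sum_j\alpha_j\Big)\frac1M\int_0^M\prod_jg_{j,\alpha_j,N}(x+P_j(t))\,dt.
\end{equation}
For $|h|\lesssim N^{d_j}$, kernel estimates give
$$|g_{j,\alpha_j,N}(x+h)|+N^{d_j}|g_{j,\alpha_j,N}'(x+h)|\lesssim R^{O(1)}\M f_j(x).$$
For any $C$ and all $t\le2N$, the Siegel--Walfisz theorem gives
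\begin{equation}\label{SW}
\sum_{n\le t}\Lambda(n)e\Big(\sum_j\alpha_jP_j(n)\Big)=\mathfrak m(\alpha)t+O_C(N\log^{-C}N).
\end{equation}
By partial summation, $\A_M(F_{1,N},\dots,F_{k,N})-\mathcal B_M(\f)$ is $O_C(\log^{-C}N\prod_j\M f_j)$ on $J_N$. Its $\V^1(J_N)$ norm is $\lesssim R^{O(1)}\prod_j\M f_j$. Therefore, by \eqref{blocks},
\begin{equation}\label{approx}
\sum_{N\ge N_R}\|\A_M(F_{1,N},\dots,F_{k,N})-\mathcal B_M(\f)\|_{\V^2(J_N)}\lesssim R^{-1}\prod_j\M f_j.
\end{equation}
In Section \ref{modelsec} we prove the following.

\begin{proposition}[Model estimates]\label{modelprop}
Let $\mathcal P'(\f)=W_m((\mathcal B_M(\f))_{M\ge N_R})$.
\begin{itemize}
\item[(a)] If $u\in\RR$ and $1\le i\le k$, then $\|\mathcal P'(\f)\|_p\lesssim R^\eps\big(\prod_{j\ne i}S_j\big)\|\f\|_u$.
\item[(b)] If $|u|\le1$, then $\|\mathcal P'(\f)\|_p\lesssim R^{-c}\|\f\|_u$.
\end{itemize}
\end{proposition}

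\begin{proof}[Proof of Theorem \ref{Wm}]
By \eqref{approx}, both bounds hold for $\mathcal P$ as well. Interpolating them and using Lemma \ref{region}, we obtain \eqref{decay} near every $u$ with $|u|\le1$. This proves the assertion for general $k$.

Now let $k=2$. Suppose that \eqref{goal} holds at $u^0$, and that $u^1\in\RR$ has $|u^1|\ge1$. We claim that
\begin{equation}\label{mid}
\|\mathcal P\|_u\lesssim R^\eps\qquad\text{for }u=\tfrac12(u^0+u^1).
\end{equation}
If $S_1=1$ or $S_2=1$, this follows from (a). Otherwise, (D) and the Mikhlin and Khintchine inequalities show that $\mathcal S_j=(\sum_N|F_{j,N}|^2)^{1/2}$ satisfies $\|\mathcal S_j\|_{p_j}\lesssim R^\eps\|f_j\|_{p_j}$. Normalize $\|\mathcal S_j\|_{p_j}=1$, and put
$$V_j=\mathcal S_j^{u^0_j/u_j},\qquad U_{j,N}=|F_{j,N}|^2/V_j,\qquad\text{so that}\quad\sum_NU_{j,N}=\mathcal S_j^{u^1_j/u_j}.$$
By \eqref{blocks}, \eqref{V1} and Cauchy--Schwarz,
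$$\mathcal P(\f)^2\lesssim\sup_N\A_{2N}(V_1,V_2)\cdot\sum_N\A_{2N}(U_{1,N},U_{2,N}).$$
The first factor is $O(1)$ in $\ell^{1/|u^0|}$, by \eqref{goal} at $u^0$. For the second, write $q_j=1/u^1_j$ and $q=1/|u^1|\le1$. Then
$$\Big\|\sum_N\A_{2N}(U_{1,N},U_{2,N})\Big\|_q^q\lesssim\sum_N\prod_j\|U_{j,N}\|_{q_j}^q\le\prod_j\Big(\sum_N\|U_{j,N}\|_{q_j}^{q_j}\Big)^{q/q_j}\le1.$$
H\"older's inequality now gives \eqref{mid}.

Take $u^1\in\inter\RR$ with $|u^1|>1$, and let $u(\theta)=(1-\theta)(\frac12,\frac12)+\theta u^1$. Both \eqref{decay} and \eqref{goal} hold at $u(0)$. If \eqref{goal} holds at $u(\theta)$, then interpolating \eqref{mid} with the decay at $u(0)$ gives \eqref{decay}, and hence \eqref{goal}, at $u(\theta')$ for all $0\le\theta'<(1+\theta)/2$. Iterating, we reach every $\theta<1$. Every point of $\inter\RR$ with $|u|>1$ has the form $u(\theta)$ for some such $u^1$ and $\theta<1$.
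\end{proof}

\section{Verifying the model estimates}\label{modelsec}

\subsection{Linear estimates}

Order the pairs $\iota=(N,0),(N,1)$, with $N\ge N_R$, lexicographically. For $t\in[0,2]$ define
$$\sigma^t_{j,(N,0)}(\xi)=\psi_{S_j}(N^{d_j}\xi),\qquad\sigma^t_{j,(N,1)}(\xi)=\psi_{S_j}(N^{d_j}\xi)\,e(P_j(Nt)\xi).$$
Let $F^t_{j,\iota}=\T^{Q_j}_{\sigma^t_{j,\iota}}f_j$ and $\Phi^t_j=W_m((F^t_{j,\iota})_\iota)$.

\begin{lemma}\label{linear}
For $1<q<\infty$ one has $\|\Phi_j^t\|_q\lesssim R^\eps\|f_j\|_q$ and $\|\sup_t\Phi_j^t\|_q\lesssim S_jR^\eps\|f_j\|_q$. The same holds with $Q_j$ replaced by $1$.
\end{lemma}

\begin{proof}
Let $\rho_N=\sigma^t_{j,(N,1)}-\sigma^t_{j,(N,0)}$. Then $\sum_N|\rho_N|\lesssim1$, and the kernels $K_N$ on $\R$ satisfy
$$\int_{|x|>2|y|}|K_N(x-y)-K_N(x)|\,dx\lesssim\min\big(1,\ S_j|y|N^{-d_j},\ N^{d_j}/|y|\big).$$
By Calder\'on--Zygmund theory, $\sum_N\pm\rho_N$ has multiplier norm $O(\log2S_j)$ on every $L^q(\R)$. So (D) and Khintchine's inequality bound the square function of the $\T^{Q_j}_{\rho_N}$ by $O(R^\eps)$. The same argument applies to $S_j^{-1}\partial_t\rho_N$, which controls the supremum in $t$ by the fundamental theorem of calculus.

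It remains to bound $W_m((F_{j,N})_N)$. If $S_j>1$, this is again a square function estimate. Let $S_j=1$. We follow the splitting of scales in \cite{MSZ2}. Put $D=Q_j!$, and let $N_*$ be the least dyadic number that is at least $\max(N_R,8D)$.

There are $O(R^2)$ scales $N_R\le N\le N_*$. The Rademacher--Menshov inequality bounds the $\V^2$ norm over these scales by $|F_{j,N_R}|$ and $O(\log2R)$ square functions of differences over disjoint intervals of scales. Signed sums of the symbols of such differences are Mikhlin multipliers, uniformly, so (D) applies.

For $N>N_*$, we obtain $F_{j,N}$ from $F_{j,N_*}$ by applying the multiplier $\sum_{a\in\Z}\eta(N^{d_j}(\xi-a/D))$. By (C) and (D), it suffices to bound $W_m(a)$ in $L^q(\R)$, where $a$ is the sequence in (E). Let $h>0$ and $\lambda_l=2^lh/\sqrt m$. Sorting increments by size gives
$$W_m(a)\le\sup|a|+h+2m^{-1/2}\sum_{l\ge0}\lambda_l\NN_{\lambda_l}(a).$$
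This is $O(h)$ unless $\sup|a|>h$, or $\lambda_l\NN_{\lambda_l}^{1/2}>2^{l/4}h$ for some $l$. Thus (E) and the maximal theorem give weak type $(q,q)$ bounds uniformly in $m$. Interpolation gives the strong bounds.
\end{proof}

\subsection{Domination by a single scale}

Put $\delta=N_R^{-1/2}$, $L=\lfloor N_R^{1/(4d)}\rfloor$ and $\omega(x)=\delta\langle\delta x\rangle^{-2}$. Since $R\le(\log N_R)^{C_0}$, both $L^{-1}$ and $\delta L^d$ are $O_C(R^{-C})$ for every $C$.

Call $F_j$ \emph{admissible} if $F_j=\sum_{\alpha\in\F_{Q_j}}e(\alpha\,\cdot)F_{j,\alpha}$, with each $\hat F_{j,\alpha}$ supported in $[-\delta,\delta]$. The functions $F^t_{j,\iota}$ are admissible. For admissible functions define
$$\B(F_1,\dots,F_k)(x)\coloneqq\sum_\alpha\mathfrak m(\alpha)\prod_je(\alpha_jx)F_{j,\alpha_j}(x).$$
Let $\hat K=\eta(\cdot/(2\delta))$. Then $F_{j,\alpha}=K*(e(-\alpha\,\cdot)F_j)=K*F_{j,\alpha}$, and
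\begin{equation}\label{kernel}
|K|\lesssim\omega,\qquad|K(\cdot+h)-K|\lesssim\delta|h|\,\omega\quad\text{for }|h|\le1/\delta.
\end{equation}

Let $\beta^t_\iota=\B(F^t_{1,\iota},\dots,F^t_{k,\iota})$ and $c_M(t)=\frac NM1_{t\le M/N}$. Note that $\beta^t_{(N,0)}$ does not depend on $t$, and that $\int_0^2c_M=1$. Hence
$$\mathcal B_M(\f)=\beta^0_{(N,0)}+\int_0^2c_M(t)\big(\beta^t_{(N,1)}-\beta^t_{(N,0)}\big)\,dt.$$
The sequence $c_M(t)$ is $O(1)$ in $\V^1(J_N)$, and $m+1$ times meet at most $m+1$ blocks $J_N$. It follows that
\begin{equation}\label{integral}
\mathcal P'(\f)\lesssim\int_0^2W_m((\beta^t_\iota)_\iota)\,dt.
\end{equation}

Next compare $\B(F_1,\dots,F_k)(x)$ with
$$\A_L(F_1,\dots,F_k)(x)=\sum_\alpha\E_{n\in[L]}\Lambda(n)\prod_je\big(\alpha_j(x+P_j(n))\big)F_{j,\alpha_j}(x+P_j(n)).$$
Replace each $F_{j,\alpha_j}(x+P_j(n))$ by $F_{j,\alpha_j}(x)$ using \eqref{kernel}, and then apply \eqref{SW} at scale $L$. There are at most $R^{2k}$ values of $\alpha$, and every error carries a factor $O_C(R^{-C})$. Since $W_m$ is a submultiplicative norm, we obtain the pointwise bound
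\begin{equation}\label{dom}
W_m((\beta^t_\iota)_\iota)\lesssim\mathcal D(\Phi_1^t,\dots,\Phi_k^t)\coloneqq\A_L(\Phi^t_1,\dots,\Phi^t_k)+\prod_j\omega*\Phi^t_j.
\end{equation}
The operator $\mathcal D$ is positive, $k$-linear, and uniformly bounded at every $u\in\RR$. Insert \eqref{dom} into \eqref{integral}, replace $\Phi^t_j$ by $\sup_t\Phi^t_j$ for $j\ne i$, and move the integral into the $i$th argument. Lemma \ref{linear} then gives Proposition \ref{modelprop}(a).

\subsection{Large denominators}

Fix $\gamma\in(0,1)$. We prove Proposition \ref{modelprop}(b) when $Q\ge R^\gamma$. Since $p\ge1$, by \eqref{integral} it suffices to bound $W_m((\beta^t_\iota)_\iota)$ uniformly in $t$, which we now omit from the notation. By \eqref{dom} and Lemma \ref{linear}, this operator has norm $O(R^\eps)$ on $\RR$. By Lemmas \ref{interp} and \ref{region}, it is therefore enough to show that
\begin{equation}\label{arith}
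\|W_m((\beta_\iota)_\iota)\|_{p_*}\lesssim Q^{-c}R^\eps\sum_i\|f_i\|_2\prod_{j\ne i}\|f_j\|_q,\qquad\frac1{p_*}=\frac12+\frac{k-1}q<1,
\end{equation}
for one large even integer $q$.

\begin{lemma}[Chaining]\label{chain}
Let $s>2$. There are $w_{m,l}\ge0$ with $\sum_{l\ge0}w_{m,l}\lesssim_s1$ such that every finite sequence $a$ in $L^s(I)$ satisfies
$$\|W_m(a(x))\|_{L^s_x(I)}\le\sum_{l\ge0}w_{m,l}\,W_{2^l}(a;L^s(I)).$$
\end{lemma}

\begin{proof}
Let $\eps_l=2^{-l/2}W_{2^l}(a;L^s(I))$. Run through the sequence, starting a new interval whenever the distance from the first term of the current interval exceeds $\eps_l$. By the definition of $W_{2^l}$, there are at most $2^l$ intervals. This gives a step function $a^l$ within $\eps_l$ of $a$, and $a^l\to a$.

Put $a^{-1}=0$ and $\eps_{-1}=0$. Then $a^l-a^{l-1}$ has $O(2^l)$ steps, with values $v_n$ of norm at most $\eps_l+\eps_{l-1}$. By H\"older's inequality,
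$$W_m\big((a^l-a^{l-1})(x)\big)\lesssim\big(1+m^{-1/2}\min(m,2^l)^{1-1/s}\big)\Big(\sum_n|v_n(x)|^s\Big)^{1/s}.$$
The last factor has $L^s$ norm $\lesssim2^{l/s}(\eps_l+\eps_{l-1})$. Finally,
$$\sum_{l\ge0}2^{l(1/s-1/2)}\big(1+m^{-1/2}\min(m,2^l)^{1-1/s}\big)\lesssim_s1.\qedhere$$
\end{proof}

Consider first trigonometric polynomials $\phi_j$ with frequencies in $\F_{Q_j}$. For these,
$$\B(\phi_1,\dots,\phi_k)(x)=\E_{n\in\hat\Z^\times}\prod_j\phi_j(x+P_j(n)).$$
Fix $i$, and let $Z=\|\phi_i\|_{L^2(\hat\Z)}\prod_{j\ne i}\|\phi_j\|_{L^q(\hat\Z)}$. Apply (A) at level $Q/2$ to the functions $\phi_j(x)\check\eta(x/Y)$, and let $Y\to\infty$ and then $N\to\infty$. This gives $\|\B(\phi)\|_{L^{p_*}(\hat\Z)}\lesssim Q^{-c}Z$, a bound that is trivial if $Q=1$.

Applying (B) to truncations of periodic functions shows that $\mathcal L_j\phi=\E_{n\in\hat\Z^\times}\phi(\cdot+P_j(n))$ maps $L^r(\hat\Z)$ to $L^{r'}(\hat\Z)$ for some $r<2$. For large $q$, H\"older's inequality gives
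$$|\B(\phi)|\le(\mathcal L_i|\phi_i|^{2/r})^{r/2}\prod_{j\ne i}(\mathcal L_j|\phi_j|^q)^{1/q}.$$
Thus $\|\B(\phi)\|_{L^{s_0}(\hat\Z)}\lesssim Z$, where $\frac1{s_0}=\frac r{2r'}+\frac{k-1}q<\frac12$. Since $p_*<2<s_0$, we conclude that
\begin{equation}\label{profinite}
\|\B(\phi)\|_{L^2(\hat\Z)}\lesssim Q^{-c}Z.
\end{equation}

We transfer this to the intervals $I_y=y+[L]$. For admissible $F$ define
$$a_y(F)\coloneqq\omega*\Big(\sum_\alpha|F_\alpha|^2\Big)^{1/2}(y),\qquad b_y(F)\coloneqq\|F\|_{L^q(I_y)}+R^{-2}a_y(F).$$
We claim that, for some $s>2$ and every $i$,
\begin{equation}\label{local}
\|\B(F_1,\dots,F_k)\|_{L^s(I_y)}\lesssim Q^{-c}a_y(F_i)\prod_{j\ne i}b_y(F_j).
\end{equation}
Let $\phi_j=\sum_\alpha e(\alpha\,\cdot)F_{j,\alpha}(y)$. By \eqref{kernel}, we have $\|\phi_j\|_{L^2(\hat\Z)}\lesssim a_y(F_j)$, and $F_{j,\alpha}=F_{j,\alpha}(y)+O_C(R^{-C}a_y(F_j))$ on $I_y$. So we may replace each $F_j$ by $\phi_j$ on the left of \eqref{local}.

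If a trigonometric polynomial $\phi$ has denominators at most $R^k$ and $n$ is even, then expanding $|\phi|^n$ and summing geometric series gives
$$\|\phi\|_{L^n(I_y)}=\|\phi\|_{L^n(\hat\Z)}+O\big(R^{2k}L^{-1/n}\|\phi\|_{L^2(\hat\Z)}\big).$$
Hence $\|\phi_j\|_{L^q(\hat\Z)}\lesssim b_y(F_j)$, and \eqref{profinite} gives \eqref{local} with $s=2$. Moreover, $\B(\phi)$ has at most $Q^{2k}$ frequencies, so $\sup|\B(\phi)|\le Q^k\|\B(\phi)\|_{L^2(\hat\Z)}$. The claim follows for $s>2$ close enough to $2$.

By \eqref{local} and telescoping, for every $n$,
$$W_n((\beta_\iota)_\iota;L^s(I_y))\lesssim Q^{-c}\sum_iW_n((F_{i,\iota})_\iota;a_y)\prod_{j\ne i}\sup_\iota b_y(F_{j,\iota}).$$
Lemma \ref{linear}, applied to $F_{j,\iota}$ and to each of its at most $R^2$ components, shows that $\sup_\iota b_y(F_{j,\iota})$ is $O(R^\eps\|f_j\|_q)$ in $\ell^q_y$.

Let $f_{i,\alpha}$ be the Fourier restriction of $e(-\alpha\,\cdot)f_i$ to $[-\delta,\delta]$. Khintchine's inequality, applied to each value and each increment, gives
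$$W_n((F_{i,\iota})_\iota;a_y)\lesssim\omega*\E_\pm W_n\Big(\Big(\T_{\sigma_{i,\iota}}\sum_\alpha\pm f_{i,\alpha}\Big)_\iota\Big)(y).$$
By Lemma \ref{linear} with denominator $1$, and since $\sum_\alpha\|f_{i,\alpha}\|_2^2\le\|f_i\|_2^2$, this is $O(R^\eps\|f_i\|_2)$ in $\ell^2_y$. Finally, $\|G\|_{p_*}\le\big\|\|G\|_{L^s(I_y)}\big\|_{\ell^{p_*}_y}$ for any $G$. Lemma \ref{chain} and H\"older's inequality now give \eqref{arith}.

\subsection{Small denominators}

Now suppose that $Q<R^\gamma$. Then $S_i=R$ for some $i$, and we may assume $R\ge4$. There are at most $R^{2k\gamma}$ terms in \eqref{model}. As we are free to choose $\gamma$ small, it suffices to save a fixed power of $R$ in each term. Fix $\alpha$, and write $g_{j,N}=g_{j,\alpha_j,N}$. By \eqref{blocks}, we must bound
$$\frac1M\int_0^M\prod_jg_{j,N}(x+P_j(t))\,dt\qquad\text{in }\ell^p_x\big(\ell^2_N(\V^2(J_N))\big).$$
Let $\mathcal S_j^t=(\sum_N|g_{j,N}(\cdot+P_j(Nt))|^2)^{1/2}$ if $S_j>1$, and let $\mathcal S^t_j=\M f_j$ if $S_j=1$. The proof of Lemma \ref{linear} gives $\|\mathcal S_j^t\|_q\lesssim R^\eps\|f_j\|_q$ for all $1<q<\infty$.

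When $S_j=1$, split $\eta=(\eta-\eta(R\,\cdot))+\eta(R\,\cdot)$, and accordingly $g_{j,N}=g^\sharp_{j,N}+g^\flat_{j,N}$. For $t\le2N$,
$$g_{j,N}(x+P_j(t))=g^\sharp_{j,N}(x+P_j(t))+g^\flat_{j,N}(x)+O(R^{-1}\M f_j(x)),$$
and both main terms are $O(\M f_j(x))$. When $S_j>1$, put $g^\sharp_{j,N}=g_{j,N}$.

Expand the product. The $\V^1(J_N)$ norm of $\frac1M\int_0^Mb(t)\,dt$ is $O(\int_0^2|b(Nt)|\,dt)$. So the terms containing an error factor are pointwise $O(R^{-1}\int_0^2\prod_j\mathcal S^t_j\,dt)$ in $\ell^2_N(\V^2)$, which is acceptable by the Minkowski and H\"older inequalities. The other terms have the form
$$\prod_{j\notin J}g^\flat_{j,N}(x)\cdot\mathcal C^J_M(x),\qquad\mathcal C^J_M(x)\coloneqq\frac1M\int_0^M\prod_{j\in J}g^\sharp_{j,N}(x+P_j(t))\,dt,$$
with $i\in J$. By H\"older's inequality, it suffices to prove decay for the $|J|$-linear operator $\mathcal C^J$. The $\V^1$ argument just given bounds it by $O(R^\eps)$ at all exponents with $\sum_{j\in J}1/p_j\le1$. By interpolation, we may therefore assume that $p_j=q\coloneqq\max(2,|J|)$ for all $j\in J$.

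The proof of \eqref{approx}, with all denominators equal to $1$, lets us replace $\mathcal C^J_M$ by the prime average of $(g^\sharp_{j,N})_{j\in J}$. Since $\Pi_{i,N,R/4}g^\sharp_{i,N}=0$, Lemma \ref{minor} applies to this average. The output exponent $q/|J|$ is $1$ or $2$. The norm in question, raised to the power $q/|J|$, is therefore at most a constant times
$$R^{-c}\sum_N\prod_{j\in J}\|g^\sharp_{j,N}\|_q^{q/|J|}\le R^{-c}\prod_{j\in J}\Big(\sum_N\|g^\sharp_{j,N}\|_q^q\Big)^{1/|J|}.$$
Finally, $\sum_N\|g^\sharp_{j,N}\|_q^q\lesssim(\log R)\|f_j\|_q^q$, by interpolation between $q=2$ and $q=\infty$. This completes the proof of Proposition \ref{modelprop}.

\section{The quadratic single-scale estimate}\label{quadsec}

In this section we prove Theorem \ref{quad}. Let $P=P_2$ and $H=P-\n$. Norms and inner products on $\Z$ are now taken with respect to the measure $\mu(F)=|F|/N^2$.

\subsection{Reductions}

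A \emph{configuration} for a positive bilinear average $\A$ at scale $N$ consists of sets $E,F,G\subset[-CN^2,CN^2]$ and $\lambda>0$ such that $\mu(E)\ge1/C$ and $\A(1_F,1_G)\ge\lambda$ on $E$. Here $C$ is a large constant depending on $P$. We write $f=\mu(F)$ and $g=\mu(G)$.

To prove a uniform restricted weak type bound at $u$, it suffices to show that $\lambda\lesssim f^{u_1}g^{u_2}$ for all configurations. Indeed, by H\"older's inequality we may localize a level set $E$ to $[N^2]$, and $F,G$ to a bounded dilate of this interval. Translating all three sets by $\lceil N^2/|E|\rceil$ random elements of $[-N^2,N^2]$ and taking unions then produces a configuration with $f\le2|F|/|E|$ and $g\le2|G|/|E|$.

For dyadic $N$, consider the unweighted average
$$\tilde\A_N(1_F,1_G)(x)\coloneqq\frac1N\sum_{N/2<n\le N}1_F(x+n)1_G(x+P(n)).$$

\begin{proposition}\label{config}
There is $\kappa>0$ such that every configuration for $\tilde\A_N$ satisfies
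$$\lambda\lesssim\min\big(f^{1/2}g^{1-\eps},\ f^{1-\eps}g^{1/2},\ (fg)^{3/4+\kappa}\big).$$
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{quad}]
By interpolation and dyadic summation, the unweighted averages over $[N]$ are uniformly bounded at every $u\in\inter\mathcal K$. Consider a configuration for $\A_N$, with $N$ large.

If $\lambda\le(\log N)^{-1/\eps}$, then the unweighted average is at least $\lambda^{1+\eps}$ on $E$, since $\Lambda\le\log N$ on $[N]$. Otherwise, apply (F) with $w$ a large multiple of $\lambda^{-1/c}$. It shows that the unweighted average is $\gtrsim\lambda/\log w\gtrsim\lambda^{1+\eps}$ on half of $E$. In both cases $\lambda^{1+\eps}\lesssim f^{u_1}g^{u_2}$. So $\A_N$ is uniformly of restricted weak type at $u/(1+\eps)$, and interpolation finishes the proof.
\end{proof}

In proving Proposition \ref{config} we may assume that $\lambda\ge1/N$, since nonzero values of $\tilde\A_N(1_F,1_G)$ are at least $1/N$.

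\subsection{The second moment}

Fix a smooth $\chi$ with $1_{[1/2,1]}\le\chi\le1_{[1/4,2]}$, and put
$$\mathcal Lv(y)=\frac1N\sum_n\chi(n/N)v(y+H(n)),\qquad I(F,G)=\langle1_F,\mathcal L1_G\rangle.$$
Then $\|\tilde\A_N(1_F,1_G)\|_1\le I(F,G)$. Replacing $H$ by $-H$ exchanges the roles of $F$ and $G$.

Let $\mathsf m$ be the symbol of $\mathcal L$. For every $\theta$ there is a reduced fraction $a/q$ such that
\begin{equation}\label{symbol}
|\mathsf m(\theta)|\le C_Bq^{-1/2}\langle N^2(\theta-a/q)\rangle^{-B}+O(N^{-1/2})\qquad\text{for all }B.
\end{equation}
To see this, choose $q\le C'N$ with $|\theta-a/q|\le1/(C'qN)$, where $C'$ is large, and apply Poisson summation modulo $q$. The Gauss sums are $O(q^{-1/2})$. Since $|H'(Nt)|\sim N$ on the support of $\chi$ for large $N$, the zero frequency gives the first term. A frequency $b\ne0$ gives $O(q^{-1/2}\langle bN/q\rangle^{-2})$, and these terms sum to $O(N^{-1/2})$.

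For $D\le N$, let $\Theta_D$ be the multiplier with symbol $\sum_{a/q}\langle N^2(\theta-a/q)\rangle^{-2}$, where the sum is over all reduced fractions with $q\le D$. This symbol is $O(1)$. As in \cite{B2}, evaluating Ramanujan sums bounds the kernel by
$$O\big(N^{-2}e^{-|n|/N^2}D\,\tau(n,D)\big),$$
where $\tau(n,D)$ counts the divisors of $n$ up to $D$. Each fixed moment of $\tau(n,D)$ over an initial interval of positive integers is $O(D^\eps)$; see the proof of \cite[Lemma 4.6]{KMTT}. Separate the term $n=0$, apply Young's inequality to the rest with an exponent near $1$, and interpolate with the $L^2$ bound. This gives
\begin{equation}\label{theta}
\langle\Theta_Dv,v\rangle\lesssim D^{2/r-1+\eps}\|v\|_r^2+D^2N^{-2}\|v\|_2^2\qquad(1<r\le2).
\end{equation}
By \eqref{symbol}, $|\mathsf m|^2$ is dominated by the symbol of $N^{-1}+\sum_{D\le N\text{ dyadic}}D^{-1}\Theta_D$. Taking $r$ near $1$, we get
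\begin{equation}\label{second}
\|\mathcal L1_G\|_2\lesssim g^{1-\eps}+(g/N)^{1/2}.
\end{equation}
For a configuration, it follows that $\lambda\lesssim I(F,G)\lesssim f^{1/2}g^{1-\eps}+(\lambda fg)^{1/2}$. This proves the first bound of Proposition \ref{config}, and the second follows by symmetry.

\subsection{Approximate relations among fractions}

In the rest of this section all objects depend on a parameter $Q$, which tends to infinity along a sequence, and we pass to subsequences freely. We write $A\lessapprox B$ for $A\le Q^{o(1)}B$, and $A\approx B$ for $A\lessapprox B\lessapprox A$.

\begin{lemma}\label{near}
Let $\xi$ be a nonzero integer with $|\xi|\lessapprox1$. Let $U_1,U_2,U_3\subset[-3,3]$ be nonempty sets of reduced fractions with denominators uniformly $\approx Q$. Let $\mathcal T$ be the number of solutions of
\begin{equation}\label{rel}
\frac{a_1}{q_1}+\frac{a_2}{q_2}+\frac{a_3}{q_3}=\frac\xi{q_1q_2q_3},\qquad\frac{a_i}{q_i}\in U_i.
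\end{equation}
Then it is impossible that $\mathcal T\gtrapprox(Q|U_1||U_2||U_3|)^{1/2}$.
\end{lemma}

\begin{proof}
A solution satisfies $a_1q_2q_3\equiv\xi\pmod{q_1}$ and the two symmetric congruences. In particular $(q_1,q_2q_3)\mid\xi$, and symmetrically. Given $a_1/q_1$ and $q_2$, these congruences leave $\lessapprox1$ choices for $q_3$, and then for $a_2$. Hence:
\begin{itemize}
\item[$(*)$] one fraction and the denominator of another determine a solution up to $\lessapprox1$ choices.
\end{itemize}
Thus $\mathcal T\lessapprox|U_i|\min(|U_j|,Q)$ for $i\ne j$. Suppose that the stated lower bound holds. Taking $U_i,U_j$ to be the two smallest sets, we find that all $|U_i|\approx Q$ and that $\mathcal T\approx Q^2$.

By Cauchy--Schwarz, there are $\gtrapprox Q^3$ pairs of solutions $(x,y,z)$, $(x',y',z)$. Let $q,q',r,r',s$ be the denominators of $x,x',y,y',z$. Subtracting the two equations gives
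\begin{equation}\label{diff}
s\,(x-x'+y-y')=\xi\Big(\frac1{qr}-\frac1{q'r'}\Big).
\end{equation}
We have $q'r'\equiv qr\pmod s$. By $(*)$ and the divisor bound, the number of pairs with $|qr-q'r'|\le Q^2/Z$ is therefore $\lessapprox Q^2(1+Q/Z)$. For a suitable $Z\approx1$ this is at most half of all pairs, and we discard these. The remaining pairs satisfy $|x-x'+y-y'|\approx Q^{-3}$.

Join $\mathbf x=(x,x')$ to $\mathbf y=(y,y')$ for each remaining pair. This bipartite graph has $\lessapprox Q^2$ vertices and $\gtrapprox Q^3$ edges. By two applications of $(*)$, a given $\mathbf x$ has $\lessapprox1$ neighbours with a given $r$. Likewise, a given $\mathbf y$ has $\lessapprox1$ neighbours with a given $q$.

Let $J=601$. By H\"older's inequality, there are $\gtrapprox Q^{J+2}$ tuples $(\mathbf x,\mathbf y_1,\dots,\mathbf y_J)$ with every $\mathbf y_l$ adjacent to $\mathbf x$. Only $\lessapprox Q^{J+2-1/(4J)}$ of them have $(r_l,r_{l'})>Q^{1/(4J)}$ for some $l\ne l'$. In each tuple, the numbers $\gamma_l=y_l-y_l'$ lie within $\lessapprox Q^{-3}$ of each other. Since distinct elements of $U_2$ are $\gtrapprox Q^{-2}$ apart, there are only $\lessapprox Q^{J+1}$ possibilities for $(\mathbf y_1,\dots,\mathbf y_J)$. So we can fix $\mathbf y_1,\dots,\mathbf y_J$ with $\gtrapprox Q$ common neighbours and with
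\begin{equation}\label{coprime}
(r_l,r_{l'})\le Q^{1/(4J)}\qquad(l\ne l').
\end{equation}

To each common neighbour attach the point $\zeta=(Q^3(x-x'),Q/q,Q/q')$. These points lie in a box of side $\lessapprox1$. Hence some cube of side $Q^{-1/4}$ contains the points of $\gtrapprox Q^{1/4}$ common neighbours. For each of them, \eqref{diff} shows that the denominator $s_l$ belonging to the edge to $\mathbf y_l$ equals
$$\Psi_l(\zeta)\coloneqq\xi Q^2\,\frac{\zeta_2/r_l-\zeta_3/r_l'}{\zeta_1+Q^3\gamma_l}.$$
On the cube we have $|\zeta_1+Q^3\gamma_l|\approx1$, so all derivatives of $\Psi_l$ of order at most $8$ are $\lessapprox Q$.

For $c\in(\Z\cap[0,Q^{1/2}])^J$, consider the $120$ Taylor coefficients of order at most $7$ of $\sum_lc_l\Psi_l$ at the centre of the cube. Each is $\lessapprox Q^{3/2}$. There are at least $Q^{300.5}$ vectors $c$, and the coefficient vectors lie in $\lessapprox Q^{300}$ boxes of side $1/Q$. Subtracting two vectors in the same box, we find integers $|c_l|\le Q^{1/2}$, not all zero, for which all these coefficients are at most $1/Q$ in size. By Taylor's theorem, on the cube
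$$\Big|\sum_lc_l\Psi_l\Big|\lessapprox Q^{-1}+Q^{3/2}Q^{-8/4}.$$
The integer $\sum_lc_ls_l$ is therefore zero for each of our neighbours.

Write $x=a/q$, so that $ar_ls_l\equiv\xi\pmod q$. Multiplying $\sum_lc_ls_l=0$ by $a\prod_lr_l$ shows that $q$ divides
$$\Delta\coloneqq\xi\sum_lc_l\prod_{l'\ne l}r_{l'}.$$
If $\Delta=0$ and $c_l\ne0$, then $r_l$ divides $c_l\prod_{l'\ne l}r_{l'}$. By \eqref{coprime} this gives $r_l\le Q^{3/4}$, which is false. So $\Delta$ is a fixed nonzero integer of size $Q^{O(1)}$. There are then $\lessapprox1$ choices for $q$, and hence for $\mathbf x$. This contradicts the count $\gtrapprox Q^{1/4}$.
\end{proof}

\subsection{An inverse theorem}

\begin{proposition}\label{inverse}
Suppose that $Q^3\lessapprox N^2$, that $\mu(F),\mu(G)\lessapprox1/Q$, and that $I(F,G)\gtrapprox Q^{-3/2}$. Then, along a subsequence, there is a residue class $\mathcal C$ of modulus $\approx Q$ with $\mu(G\cap\mathcal C)\gtrapprox1/Q$. The same holds for $F$.
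\end{proposition}

\begin{proof}
By symmetry it suffices to treat $G$. Let $h=\mathcal L1_G\ge0$. By \eqref{second}, $\|h\|_2\lessapprox1/Q$.

Choose $Y\approx1$, with $Y\ge1$, such that $C_BY^{-B}\le1/Q$ for some $B$. For $D\approx Q$, let $\Omega_D$ be the union of the arcs of radius $Y/N^2$ about the fractions with denominator at most $D$. These arcs are disjoint. Let $h_D$ be the Fourier restriction of $h$ to $\Omega_D$; it is real-valued. By \eqref{symbol}, we have $|\mathsf m|\lesssim D^{-1/2}$ outside $\Omega_D$. Also, $1_{\Omega_D}$ is at most $2Y^2$ times the symbol of $\Theta_D$. Use Plancherel's theorem for the first fact, and for the second use duality and \eqref{theta} with $r=4/3$, noting that $\|v\|_2^2\le N\|v\|_{4/3}^2$. We obtain
\begin{equation}\label{two}
\|h-h_D\|_2\lesssim(\mu(G)/D)^{1/2},\qquad\|h_D\|_4^2\lessapprox(D^{1/2}+D^2/N)\|h\|_2^2\lessapprox Q^{-3/2}.
\end{equation}

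Let $F'=\{y\in F\colon|h-h_D|\le h/2\}$. Then $\langle h,1_{F\setminus F'}\rangle\le2\|h-h_D\|_2\,\mu(F)^{1/2}$, which is at most $I(F,G)/2$ for a suitable $D\approx Q$. Since $h\ge0$ everywhere, H\"older's inequality gives
$$\langle h,h_D^2\rangle\ge\tfrac14\langle h^3,1_{F'}\rangle\gtrsim I(F,G)^3\mu(F)^{-2}\gtrapprox Q^{-5/2}.$$
By \eqref{two} and Cauchy--Schwarz, we may replace $h$ on the left by $h_{D'}$ for a suitable $D'\approx Q$ with $D'\ge D$.

For $\theta\in\Q/\Z$ with denominator at most $D'$, let $w(\theta)$ be the $L^2$ norm of the restriction of $h$ to the arc about $\theta$. Set $w(\theta)=0$ for other $\theta$. That restriction is bounded pointwise by $(2Y)^{1/2}w(\theta)$. Expanding $\langle h_{D'},h_D^2\rangle$, we obtain
\begin{equation}\label{triples}
\sum_{\|\theta_1+\theta_2+\theta_3\|_{\R/\Z}\le3Y/N^2}w(\theta_1)w(\theta_2)w(\theta_3)\gtrapprox Q^{-5/2},\qquad\sum_\theta w(\theta)^2\lessapprox Q^{-2}.
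\end{equation}

Suitably lifted to $[-3,3]$, each triple satisfies \eqref{rel} with $|\xi|\le3Yq_1q_2q_3/N^2\lessapprox1$. If $\xi\ne0$, this forces all $q_i\approx Q$. Suppose that such triples give half of the sum. Discard values of $w$ below $Q^{-10}$, and pigeonhole $\xi$ and the dyadic size of each $w(\theta_i)$. We obtain sets $U_i$ on which $w\lessapprox Q^{-1}|U_i|^{-1/2}$, with $\mathcal T\gtrapprox(Q|U_1||U_2||U_3|)^{1/2}$. This contradicts Lemma \ref{near}. Hence the triples with $\theta_1+\theta_2+\theta_3=0$ contribute $\gtrapprox Q^{-5/2}$.

In an exact relation, each denominator divides the least common multiple of the other two. So the denominators are $tbc$, $tca$, $tab$, with $a,b,c$ pairwise coprime. Let
$$\phi_q=\sum_{\theta\text{ of denominator }q}w(\theta)e(\theta\,\cdot),\qquad\rho(q)=\|\phi_q\|_{L^2(\hat\Z)}.$$
Apply the Loomis--Whitney inequality on each residue class modulo $t$. The $L^2$ norm of $\phi_q$ on one such class is at most $t^{1/2}\rho(q)$, so
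$$\E_{\hat\Z}\,\phi_{tbc}\phi_{tca}\phi_{tab}\le t^{1/2}\rho(tbc)\rho(tca)\rho(tab).$$
Put $\Sigma_t=\sum_{t\mid q}\rho(q)^2$. Summing over $a,b,c$ with the same inequality, and using the divisor bound, gives
$$Q^{-5/2}\lessapprox\sum_{t\le D'}t^{1/2}\Sigma_t^{3/2},\qquad\sum_t\Sigma_t\lessapprox Q^{-2}.$$
Thus $t\Sigma_t\gtrapprox1/Q$ for some $t$, which forces $t\approx Q$ and $\Sigma_t\approx Q^{-2}$. Consequently $\rho(q)^2\gtrapprox Q^{-2}$ for some $q\approx Q$.

The arcs with denominator $q$ lie outside $\Omega_{q-1}$, so $|\mathsf m|\lessapprox Q^{-1/2}$ on them. The restriction of $1_G$ to these arcs therefore has squared $L^2$ norm $\gtrapprox1/Q$. Their indicator is at most $2Y^2\sum_{a\in\Z}\langle N^2(\theta-a/q)\rangle^{-2}$, whose kernel is $O(Y^2qN^{-2}1_{q\mid n})$. Hence
$$1/Q\lessapprox q\sum_{\mathcal C\bmod q}\mu(G\cap\mathcal C)^2\lessapprox\max_{\mathcal C\bmod q}\mu(G\cap\mathcal C).\qedhere$$
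\end{proof}

\begin{proof}[End of the proof of Proposition \ref{config}]
If no $\kappa$ works, there is a sequence of configurations with $Q\coloneqq(fg)^{-1/2}\to\infty$ and $\lambda\gtrapprox Q^{-3/2}$. The two bounds already proved give $\lambda\lessapprox Q^{-1}\min(f,g)^{1/2}$. So $f\approx g\approx1/Q$ and $\lambda\approx Q^{-3/2}$. Since $\lambda\ge1/N$, we have $Q^3\lessapprox N^2$.

Let $\delta=1/100$. As long as possible, remove from $G$ a residue class with modulus in $[Q^{1-\delta},Q^{1+\delta}]$ that meets the remaining set in measure at least $Q^{-1-\delta}$. After at most $Q^{2\delta}$ steps this leaves a set $G_0$. Define $F_0$ in the same way. By Proposition \ref{inverse}, $I(F,G_0)+I(F_0,G)=o(\lambda)$.

On half of $E$, therefore, the pairs of removed classes contribute at least $\lambda/2$ to $\tilde\A_N(1_F,1_G)$. So there are classes $\mathcal C\bmod q$ and $\mathcal C'\bmod q'$, and a set $E'\subset E$, with
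$$\mu(E')\gtrsim Q^{-4\delta},\qquad\tilde\A_N(1_{\mathcal C},1_{\mathcal C'})\gtrsim\lambda Q^{-4\delta}\quad\text{on }E'.$$
Let $t=(q,q')$. If $x+n\in\mathcal C$ and $x+P(n)\in\mathcal C'$, then $H(n)$ lies in a fixed class modulo $t$. This quadratic congruence has $O(t^{2/3})$ solutions, so $x$ lies in $O(t^{2/3})$ classes modulo $t$. Thus $\mu(E')\lesssim t^{-1/3}$, and so $t\lesssim Q^{12\delta}$.

On the other hand, for each $n$ the possible values of $x$ lie in one class modulo $qq'/t\le N^2$. Summing over $x\in E'$ gives $\lambda Q^{-8\delta}\lesssim t/(qq')$. Hence $\lambda\lesssim Q^{-2+22\delta}$, which contradicts $\lambda\approx Q^{-3/2}$.
\end{proof}

\section{Remarks}\label{remarks}

\subsection{Divergence outside the single-scale region}

We prove the converse assertion of Theorem \ref{main}, using random translations as in Sawyer \cite{S}. Let $u\notin\overline\RR$. The operators $\A_N$ are not uniformly of restricted weak type at $u$, since otherwise interpolation with interior points of $\RR$ would put $u$ in $\overline\RR$. So for each $i\ge1$ there are a scale $N_i$, a number $\lambda>0$, and finite nonempty sets $E,F_1,\dots,F_k$ such that
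$$\A_{N_i}(1_{F_1},\dots,1_{F_k})\ge\lambda\ \text{ on }E,\qquad\lambda\prod_j(|E|/|F_j|)^{u_j}\ge2^{(k+1)i}.$$
Choose distinct primes $L_i$, each larger than the diameter of the corresponding $E$, and reduce modulo $L_i$. A random choice shows that some $\lceil L_i/|E|\rceil$ translates of $E$ cover half of $\Z/L_i\Z$. Let $F_j'$ be the union of the same translates of $F_j$, and put
$$f_{j,i}=2^{-i}(|E|/|F_j|)^{u_j}1_{F_j'}.$$
With respect to the uniform probability measure, $\|f_{j,i}\|_{L^{p_j}}\le2^{1-i}$. Moreover, the average of $(f_{1,i},\dots,f_{k,i})$ at scale $N_i$ is at least $2^i$ on half of the group.

The rotation by $(1,1,\dots)$ on $X=\prod_i\Z/L_i\Z$ is ergodic, and $f_j=\sum_if_{j,i}$ lies in $L^{p_j}(X)$. By independence and the Borel--Cantelli lemma, $\sup_N\A_{N;X}(\f)=\infty$ almost everywhere. Each single average is finite almost everywhere, so the limit superior is infinite. This completes the proof of Theorem \ref{main}.

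\subsection{Dependence on the polynomials}

For the pair $(\n,\ \n+(\n-1)^d)$, the region $\RR$ lies in the half-plane $|u|\le d/(d-1)$. This is an arithmetic analogue of the obstruction found by Li and Xiao \cite{LX}. Let $u\in\RR$ and let $\ell$ be prime. Transfer the bound to $\Z/\ell^d\Z$, take $f_1=f_2=1_{\{0\}}$, and let $N\to\infty$. The limit is at least $\ell^{-d}$ at every $x\equiv-1\pmod\ell$. Hence $\ell^{-d-|u|}\lesssim\ell^{-d|u|}$, and letting $\ell\to\infty$ gives the claim. In particular, no exponent with $|u|>1$ gives pointwise convergence for all pairs $(\n,P)$ at once.

\subsection{What remains open}

We have not decided what happens on the boundary of $\RR$, or whether one can take $\mathcal U=\inter\RR$ when $k\ge3$. For quadratic $P$, the reductions above show that (i)--(iii) would hold for all $1<p_1,p_2<\infty$ if the exponent $3/4+\kappa$ in Proposition \ref{config} could be replaced by $1-\eps$.

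\end{document}
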